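\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{ex}[theo]{Example}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}
\newcommand{\vto}{\stackrel{v}{\rightarrow}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\pvar}{p\text{-}\mathrm{var}}

\title{From stable limits to functional limits for dependent sequences:\\ the optimal mixing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
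For i.i.d.\ summands, convergence of the normalized sums to an $\alpha$-stable law, $0<\alpha<2$, implies convergence of the partial sum process. For dependent summands, Basrak, Krizmani\'c and Segers obtained convergence in Skorohod's $M_1$ topology under joint regular variation, a bound on cluster sizes and a maximal condition on small values. We show that for nonnegative strongly mixing sequences all three assumptions can be replaced by convergence at the single time $t=1$, provided that the centering accumulated over one mixing length is negligible. With normalization $n^{1/\alpha}$, this requires no mixing rate if $\alpha<1$, the rate $o(1/\log k)$ if $\alpha=1$, and the rate $o(k^{1-\alpha})$ if $\alpha>1$. Signed sequences are covered by one more scalar limit theorem and an identity between tail constants. With $O$ in place of $o$, the $p$-variation is still tight for every $p>\max(\alpha,1)$. Both thresholds are optimal. The proofs rest on a necessary and sufficient criterion for $M_1$ convergence, valid for all stationary sequences.
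\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F17, 60G52; secondary 60G10, 60G70.

\noindent\emph{Key words.} Functional limit theorem, GARCH, mixing, partial sum, $p$-variation, Skorohod $M_1$ topology, stable processes.

\section{Introduction}

Let $(X_i)_{i\in\ZZ}$ be a strictly stationary real sequence with partial sums $S_n=X_1+\dots+X_n$. Fix $\alpha\in(0,2)$ and a positive sequence $(a_n)$ that is regularly varying with index $1/\alpha$. Passing to an equivalent sequence, we take $(a_n)$ nondecreasing. Given real constants $b_n$, put
\[
V_n(t)=a_n^{-1}\bigl(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor b_n\bigr),\qquad t\in[0,1].
\]
We ask when a limit theorem
\begin{equation}\label{clt}
V_n(1)\dto Z,
\end{equation}
with $Z$ an $\alpha$-stable variable, extends to convergence of $V_n$ in $D[0,1]$ to the L\'evy process $V$ with $V(1)\stackrel{d}{=}Z$. In the i.i.d.\ case it always does, by a theorem of Skorohod \cite{Sk}.

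For dependent sequences, \eqref{clt} is known in great generality. Davis \cite{Da} and Davis and Hsing \cite{DH} derived it from the behavior of the extremes. Denker and Jakubowski \cite{DJ} and Jakubowski \cite{Ja} found necessary and sufficient conditions, the latter in terms of large deviations of sums. Conditions suited to time series models are given by Bartkiewicz et al.\ \cite{BJMW} and by Matsui, Mikosch and Wintenberger \cite{MMW}. These two papers use stronger anticlustering assumptions to avoid a separate condition on small values.

Functional results have needed more. Tyran-Kami\'nska \cite{TK} characterized convergence in the $J_1$ topology, which excludes clusters of large values. Avram and Taqqu \cite{AT} treated moving averages with nonnegative coefficients in the $M_1$ topology. The general $M_1$ theorem is due to Basrak, Krizmani\'c and Segers \cite[Theorem 3.4]{BKS}. Besides a mixing condition $\mathcal A'(a_n)$, it assumes joint regular variation with index $\alpha$, finite mean cluster size and a tail process that does not switch sign. For $\alpha\ge1$ it also assumes the vanishing small values condition: for all $\delta>0$,
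\begin{equation}\label{vsv}
\lim_{u\downarrow0}\limsup_{n\to\infty}\Pr\Bigl(\max_{k\le n}\Bigl|\sum_{i\le k}\bigl(X_i1_{\{|X_i|\le ua_n\}}-\E X_i1_{\{|X_i|\le ua_n\}}\bigr)\Bigr|>\delta a_n\Bigr)=0 .
\end{equation}
Basrak, Planini\'c and Soulier \cite{BPS} removed the sign restriction by passing to decorated paths. Krizmani\'c \cite{Kr} proved $J_1$ convergence of the process of block sums. Both papers keep regular variation and a condition of the type \eqref{vsv}. The passage from finite-dimensional to functional limits has been studied for $\varphi$-mixing arrays by Samur \cite{Sa} and for associated sequences by Louhichi and Rio \cite{LR}. For dynamical systems, $M_1$ convergence and bounds in $p$-variation were obtained through inducing by Melbourne and Zweim\"uller \cite{MZ} and Chevyrev et al.\ \cite{CFKM}.

Our main result, Theorem \ref{main}, makes this passage for strongly mixing sequences, with no assumption on their tails or clusters. Let $\chi(l)$ be the strong mixing coefficients, and call
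\begin{equation}\label{ell}
\ell_n=\min\{l\ge1: n\chi(l)\le l\}
\end{equation}
the \emph{mixing length}. If $X_i\ge0$ and
\begin{equation}\label{rate}
\ell_nb_n=o(a_n),
\end{equation}
then \eqref{clt} implies $V_n\dto V$ in the $M_1$ topology. For signed sequences we also require a stable limit for the sums of $|X_i|$, or of any envelope, and the sign condition becomes an identity between the tail constants of the two limits. If only $\ell_nb_n=O(a_n)$, the $p$-variation of $V_n$ is tight for each $p>\max(\alpha,1)$, with no sign condition.

For $\alpha<1$, condition \eqref{rate} is automatic. For $\alpha\ge1$, both thresholds are exact (Theorem \ref{sharp}). Every mixing rate that violates \eqref{rate} admits a nonnegative sequence for which \eqref{clt} holds and $M_1$ convergence fails. Every rate that violates the $O$ version admits one for which even $\sup_t|V_n(t)|$ is not tight. These sequences satisfy all the hypotheses of \cite{BKS} other than \eqref{vsv}. For $\alpha>1$ and $a_n=n^{1/\alpha}$ the threshold is $\chi(k)=o(k^{1-\alpha})$. This may be compared with the rate $o(1/k)$ in the Gaussian invariance principle of Merlev\`ede and Peligrad \cite{MP} for bounded variables.

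Along the way we characterize $M_1$ convergence to a stable L\'evy process for arbitrary stationary sequences (Theorem \ref{crit}). The conditions are that blocks are asymptotically independent, that the sum over one block has power tails, and that the path inside a block has no large reversal. Being necessary, they are implied by the hypotheses of \cite{BKS}. No small values condition appears among them. The bound that replaces it comes from an induction on the sample size, which contracts because $\alpha<2$.

Section \ref{s2} introduces the block conditions and proves the estimates for small values. Section \ref{s3} contains the criterion, the main theorem and a discussion of its hypotheses. Section \ref{s4} proves optimality and treats two models.

\section{Blocks of a stationary sequence}\label{s2}

This section states three conditions on blocks (Section \ref{s21}) and shows that they control small values and short gaps (Section \ref{s22}). A point process argument then gives a limit theorem for sums of separated blocks (Section \ref{s23}). The letter $C$ denotes constants that may change from line to line.

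\subsection{Conditions}\label{s21}

The strong mixing coefficients are
\[
\chi(l)=\sup\bigl\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|: A\in\sigma(X_i,\,i\le0),\ B\in\sigma(X_i,\,i\ge l)\bigr\}.
\]
The mixing length \eqref{ell} is nondecreasing and at most $n$. It is $o(n)$ if the sequence is strongly mixing, that is, if $\chi(l)\to0$.

Most of our arguments need much less than strong mixing. For an interval $I$ of integers write $S_I=\sum_{i\in I}X_i$, and put
\[
\Delta_n(q,l)=\sup\Bigl|\Cov\Bigl(f\Bigl(\frac{S_{I_1}}{a_n},\dots,\frac{S_{I_q}}{a_n}\Bigr),\,g\Bigl(\frac{S_{J_1}}{a_n},\dots,\frac{S_{J_q}}{a_n}\Bigr)\Bigr)\Bigr|.
\]
The supremum is over $0\le t\le n$, intervals $I_1,\dots,I_q\subset(0,t]$ and $J_1,\dots,J_q\subset(t+l,n]$, which may overlap or be empty, and functions $f,g:\RR^q\to[-1,1]$ that are $1$-Lipschitz for the $\ell^1$ norm. This coefficient is unchanged by time reversal, and $\Delta_n(q,l)\le4\chi(l)$.

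\begin{cond}[Asymptotically independent blocks]\label{c1}
The integers $r_n\ge1$ and $l_n\ge0$ are such that $(r_n)$ is nondecreasing, $r_n=o(n)$, $l_n=o(r_n)$, and
\[
k_n\Delta_n\to0,\qquad\text{where } k_n=\lfloor n/r_n\rfloor,\quad \Delta_n=\Delta_n(k_n,l_n).
\]
\end{cond}

For a strongly mixing sequence, Condition \ref{c1} holds with $l_n=\ell_n$ for every nondecreasing $r_n=o(n)$ such that $\ell_n=o(r_n)$, because $k_n\chi(\ell_n)\le\ell_n/r_n$.

Call intervals $J_1<\dots<J_q$ in $(0,n]$ \emph{separated} if at least $l_n$ integers lie between any two of them. If they are separated, $q\le k_n$, and $g_1,\dots,g_q$ are complex $L$-Lipschitz functions with $|g_i|\le1\le L$, then removing one factor at a time gives
\begin{equation}\label{fact}
\Bigl|\E\prod_{i\le q}g_i(S_{J_i}/a_n)-\prod_{i\le q}\E g_i(S_{J_i}/a_n)\Bigr|\le4L^2q\Delta_n .
\end{equation}

Let $s_j$ be a median of $S_j$, and set
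\[
Y_{n,j}=(S_j-s_j)/a_n,\qquad Y_n=Y_{n,r_n}.
\]

\begin{cond}[Power tails of a block]\label{c2}
There are $c_+,c_-\ge0$ such that $k_n\Pr(\pm Y_n>x)\to c_\pm x^{-\alpha}$ for every $x>0$.
\end{cond}

Large deviation conditions of this kind appear in \cite{Ja,BJMW,Kr}. The last condition concerns the order of the values in a block. The \emph{reversal} of a real function $x$ on a subset of the line is
\[
w(x)=\sup_{t_1\le t_2\le t_3}\operatorname{dist}\bigl(x(t_2),[x(t_1),x(t_3)]\bigr),
\]
where $[a,b]$ is the segment between $a$ and $b$, in either order. This is Skorohod's $M_1$ oscillation over the whole domain. Put
\[
z_j=a_n^{-1}(S_j-js_{r_n}/r_n),\quad 0\le j\le r_n,\qquad W_n=w(z).
\]

\begin{cond}[No reversals]\label{c3}
For every $\varepsilon>0$, $k_n\Pr(W_n>\varepsilon)\to0$.
\end{cond}

Since $z_0=0$ and $z_{r_n}=Y_n$, we have
\begin{equation}\label{Mn}
M_n:=\max_{j\le r_n}|z_j|\le|Y_n|+W_n .
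\end{equation}
Moreover, if the domain of $x$ has first point $t_-$ and last point $t_+$, and $x(t_+)\ge x(t_-)$, then
\begin{equation}\label{mono}
x(s)-x(t)\le2w(x)\qquad\text{for all } s\le t .
\end{equation}
Indeed, if $\delta=x(s)-x(t)>0$, then one of $x(s)-x(t_-)$ and $x(t_+)-x(t)$ is at least $\delta/2$. Use the triple $(t_-,s,t)$ in the first case and $(s,t,t_+)$ in the second.

It is convenient to work under the following consequence of Condition \ref{c2}:
\begin{equation}\label{B}
\lim_{K\to\infty}\limsup_{n\to\infty}k_n\Pr(|Y_n|>K)=0 .
\end{equation}
Let $Y_n^{(i)}$ and $W_n^{(i)}$ be the copies of $Y_n$ and $W_n$ computed from the $i$th block $((i-1)r_n,ir_n]$. Apply \eqref{fact} to the even blocks and the function $y\mapsto(K+1-|y|)_+\wedge1$ of $Y_n^{(i)}$. For large $n$ this gives
\begin{equation}\label{maxB}
\Pr\Bigl(\max_{i\le k_n}|Y_n^{(i)}|\le K\Bigr)\le\exp\bigl\{-\lfloor k_n/2\rfloor\Pr(|Y_n|>K+1)\bigr\}+4k_n\Delta_n .
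\end{equation}
Under Condition \ref{c1}, therefore, \eqref{B} also holds whenever $\max_{i\le k_n}|Y_n^{(i)}|$ is tight.

\subsection{Small values and short gaps}\label{s22}

The next lemma takes the place of \eqref{vsv}.

\begin{lem}\label{small}
Assume Conditions \ref{c1} and \ref{c3} and \eqref{B}. Then there is $C<\infty$ such that
\[
\limsup_{n\to\infty}k_n\max_{j\le r_n}\E\bigl(Y_{n,j}^2\wedge u^2\bigr)\le Cu^{2-\alpha},\qquad 0<u\le1 .
\]
\end{lem}

\begin{proof}
Let $\tilde S_j$ be the difference of two independent copies of $S_j$, and put
\[
h_j(x)=\E\bigl[(\tilde S_j/x)^2\wedge1\bigr],\qquad H_n(x)=k_n\max_{j\le r_n}h_j(x).
\]
We first show that, for an absolute constant $C_0$, every fixed $\lambda\ge1$ and all large $N$,
\begin{equation}\label{step}
H_N(x)\le C_0\lambda\bigl(H_n(x)+k_n\Delta_n\bigr),\qquad\text{where } n=\lfloor N/\lambda\rfloor,\quad x\ge a_n .
\end{equation}
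For $\theta\in[0,1]$ and a random variable $S$, let $D(S)=1-|\E e^{\mathrm i\theta S/x}|^2$. This is the variance of $e^{\mathrm i\theta S/x}$. If $|U|=|U'|=1$, the identity
\[
UU'-\E U\,\E U'=(U-\E U)U'+(\E U)(U'-\E U')
\]
shows that $D(S+S')\le2D(S)+2D(S')$, whatever the dependence between $S$ and $S'$.

Take $j\le r_N$ and cut $(0,j]$ into $q=\lceil j/r_n\rceil$ consecutive intervals $J_i$, all but the last of length $r_n$. For large $N$ we have $j\le n$ and $q\le k_n$, and the odd intervals are separated, as are the even ones. Apply \eqref{fact} to each family, and use $1-\prod(1-d_i)\le\sum d_i$ for $d_i\in[0,1]$. We obtain
\[
D(S_j)\le2\sum_{i\le q}D(S_{J_i})+16q\Delta_n .
\]
Now $D(S_j)=\E[1-\cos(\theta\tilde S_j/x)]$, and $\int_0^1(1-\cos\theta y)\,\rmd\theta$ lies between $(y^2\wedge1)/7$ and $2(y^2\wedge1)$. Integration over $\theta$ gives $h_j(x)\le112q(\max_{i\le r_n}h_i(x)+\Delta_n)$. As $r_n\le r_N$, we have $k_Nq\le2N/r_n\le3\lambda k_n$ for large $N$. This proves \eqref{step}.

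By \eqref{Mn}, there is $K\ge1$ with $k_n\Pr(M_n>K)=O(1)$. For $j\le r_n$, splitting according to whether $|\tilde S_j|\le2Ka_n$ yields
\[
h_j(a_N)\le4K^2(a_n/a_N)^2h_j(a_n)+2\Pr(M_n>K).
\]
Insert this into \eqref{step} with $x=a_N$:
\[
H_N(a_N)\le4C_0K^2\lambda(a_n/a_N)^2H_n(a_n)+O(1).
\]
Here $\lambda(a_n/a_N)^2\to\lambda^{1-2/\alpha}$. Since $\alpha<2$, we can fix $\lambda>1$ so large that $H_N(a_N)\le\frac12H_n(a_n)+C$ for all large $N$. By induction, $H=\sup_nH_n(a_n)$ is finite.

Finally use \eqref{step} with $\lambda=u^{-\alpha}$ and $x=a_n$. Then $a_n/a_N\to u$, so
\[
\limsup_{N\to\infty}k_N\max_{j\le r_N}\E\bigl[(\tilde S_j/a_N)^2\wedge u^2\bigr]=u^2\limsup_{N\to\infty}H_N(a_n)\le C_0Hu^{2-\alpha}.
\]
The symmetrization inequality $\Pr(|S_j-s_j|>y)\le2\Pr(|\tilde S_j|>y)$ completes the proof.
\end{proof}

\begin{lem}\label{gap}
Under the assumptions of Lemma \ref{small}, $M_n\to0$ in probability,
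\begin{equation}\label{med}
\max_{j\le r_n}|s_j-js_{r_n}/r_n|=o(a_n),
\end{equation}
and $k_n\Pr(|Y_{n,l_n}|>\varepsilon)\to0$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
By Lemma \ref{small}, $\Phi(x)=\limsup_nk_n\Pr(|Y_n|\ge x)$ is finite for each $x>0$. By \eqref{B}, it tends to $0$ as $x\to\infty$. Since $k_n\to\infty$, \eqref{Mn} shows that $M_n\to0$ in probability. The medians of the $z_j$ therefore tend to $0$ uniformly, which is \eqref{med}.

Fix an integer $d\ge1$, let $n$ be so large that $dl_n\le r_n$, and put $\zeta_i=z_{il_n}-z_{(i-1)l_n}$ for $i\le d$. By \eqref{mono}, applied to $z$ or $-z$, an increment of $z$ in the direction opposite to $Y_n$ has size at most $2W_n$. Hence
\[
\sum_{i\le d}|\zeta_i|\le|Y_n|+4(d+1)W_n .
\]
Let $N$ be the number of $i\le d$ with $|\zeta_i|>\varepsilon$. If $W_n\le\varepsilon/(8d+8)$ and $N\ge i\ge1$, then $|Y_n|\ge i\varepsilon/2$. Since $\E N=d\,\Pr(|z_{l_n}|>\varepsilon)$, Condition \ref{c3} gives
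\[
\limsup_{n\to\infty}k_n\Pr(|z_{l_n}|>\varepsilon)\le\frac1d\sum_{i=1}^d\Phi(i\varepsilon/2).
\]
Let $d\to\infty$ and use \eqref{med}.
\end{proof}

\subsection{Sums of separated blocks}\label{s23}

Let $\EE=[-\infty,\infty]\setminus\{0\}$, and write $\vto$ for vague convergence on $\EE$. Put $\tau_u(y)=\max(-u,\min(y,u))$ and $\tau=\tau_1$. For a L\'evy measure $\nu$, let $L_\nu$ be the L\'evy process with
\[
\E e^{\mathrm i\theta L_\nu(1)}=\exp\int\bigl(e^{\mathrm i\theta y}-1-\mathrm i\theta\tau(y)\bigr)\,\nu(\rmd y).
\]

\begin{lem}\label{array}
Assume Condition \ref{c1}. Let $J_{n,1}<\dots<J_{n,k_n}$ be separated intervals of common length $j_n$, and let $\xi_{n,i}=(S_{J_{n,i}}-s_{j_n})/a_n$. Suppose that, along a subsequence, $k_n\Pr(\xi_{n,1}\in\cdot)\vto\nu$ with $\nu(\{\pm\infty\})=0$, and
\[
\lim_{u\downarrow0}\limsup_nk_n\E(\xi_{n,1}^2\wedge u^2)=0 .
\]
Then $\nu$ is a L\'evy measure, and along this subsequence $\sum_{i\le k_nt}(\xi_{n,i}-\E\tau(\xi_{n,1}))$, $t\in[0,1]$, converges in distribution to $L_\nu$ in the $J_1$ topology.
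\end{lem}

\begin{proof}
By Fatou's lemma, $\int(y^2\wedge u^2)\,\nu(\rmd y)\to0$ as $u\downarrow0$, so $\nu$ is a L\'evy measure. For independent copies of $\xi_{n,1}$, the point processes $\sum_i\delta_{(i/k_n,\xi_{n,i})}$ converge to a Poisson process $\sum_i\delta_{(t_i,y_i)}$ on $[0,1]\times\EE$ with mean measure $\rmd t\,\nu(\rmd y)$; see \cite[Proposition 3.21]{Re87}. Laplace functionals need only be tested on Lipschitz functions that vanish near $y=0$ and do not depend on $y$ near $+\infty$ and near $-\infty$. By \eqref{fact}, the same convergence thus holds for our array.

Fix $u\in(0,1)$ with $\nu(\{\pm u\})=0$. The atoms with $|y_i|>u$ are finite in number and have distinct times in $(0,1)$. As in \cite[Section 7.2.3]{Re07}, the continuous mapping theorem gives, in the $J_1$ topology,
\begin{multline*}
\sum_{i\le k_nt}\bigl(\xi_{n,i}-\tau_u(\xi_{n,i})-\E(\tau-\tau_u)(\xi_{n,1})\bigr)\\
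\dto\sum_{t_i\le t}\bigl(y_i-\tau_u(y_i)\bigr)-t\int(\tau-\tau_u)\,\rmd\nu .
\end{multline*}
The right-hand side differs from $L_\nu$ by a martingale with variance $t\int\tau_u^2\,\rmd\nu$. It therefore tends to $L_\nu$ uniformly in probability as $u\downarrow0$. By \cite[Theorem 3.5]{Re07}, it remains to prove that
\begin{equation}\label{king}
\lim_{u\downarrow0}\limsup_n\E\max_{j\le k_n}|U_j|=0,
\end{equation}
where $U_j=\eta_1+\dots+\eta_j$ and $\eta_i=\tau_u(\xi_{n,i})-\E\tau_u(\xi_{n,i})$.

We use the reflected walk, as in Kingman's bound for queues \cite{Ki}. Let $R_j=U_j-\min_{0\le i\le j}U_i$. Then $R_j=(R_{j-1}+\eta_j)_+$, and $R_j$ is a $1$-Lipschitz function of $(\xi_{n,1},\dots,\xi_{n,j})$ for the $\ell^1$ norm. For $\delta\in(0,1]$, the function $\varphi(x)=(\delta^2+x^2)^{1/2}$ satisfies $\varphi(x_+)\le\varphi(x)$, $|\varphi'|\le1$ and $0\le\varphi''\le1/\delta$. Consequently
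\[
\E\varphi(R_j)-\E\varphi(R_{j-1})\le\E[\varphi'(R_{j-1})\eta_j]+\frac{\E\eta_j^2}{2\delta}\le\frac{\Delta_n+\E(\xi_{n,1}^2\wedge u^2)}{\delta}.
\]
Since $\E U_{k_n}=0$, summation over $j$ gives
\[
\E\max_{0\le j\le k_n}(-U_j)=\E R_{k_n}\le\delta+\delta^{-1}\bigl(k_n\Delta_n+k_n\E(\xi_{n,1}^2\wedge u^2)\bigr).
\]
The same bound holds with $U_j$ in place of $-U_j$. Letting $n\to\infty$, $u\downarrow0$ and $\delta\downarrow0$ proves \eqref{king}.
\end{proof}

\section{Functional limit theorem}\label{s3}

After recalling the $M_1$ topology (Section \ref{s31}), we show that the block conditions characterize functional convergence (Section \ref{s32}). For nonnegative sequences we then derive these conditions from \eqref{clt} (Section \ref{s33}). The main theorem follows in Section \ref{s34}, and its hypotheses are discussed in Section \ref{s35}.

\subsection{The $M_1$ topology}\label{s31}

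A parametric representation of $x\in D[0,1]$ is a continuous curve $(t(s),u(s))$, $s\in[0,1]$, that runs through the graph of $x$ in its natural order, with the jumps filled in by vertical segments. The distance $d_{M_1}(x,y)$ is the infimum of $\|t-t'\|_\infty\vee\|u-u'\|_\infty$ over parametric representations of $x$ and $y$. Convergence in $J_1$ implies convergence in $M_1$.

Filling in the jumps does not change the reversal, so $w(x)=w(u)$ and $|w(x)-w(y)|\le2d_{M_1}(x,y)$. We also need three facts from Whitt \cite[Theorem 12.5.1 and Corollary 12.7.1]{Wh}. Suppose that $x_n\to x$ in $M_1$.
\begin{itemize}
\item[(P1)] The norms $\|x_n\|_\infty$ are bounded, and $x_n(t_n)\to x(t)$ if $t_n\to t$ and $x$ is continuous at $t$.
\item[(P2)] If $\delta_n\to0$, the largest reversal of $x_n$ over an interval of length $\delta_n$ tends to $0$.
\item[(P3)] If $y_n\to y$ in $M_1$, and $x$ and $y$ have no common discontinuity, then $x_n\pm y_n\to x\pm y$ in $M_1$.
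\end{itemize}
From now on, convergence of processes refers to the $M_1$ topology unless stated otherwise.

\subsection{A necessary and sufficient criterion}\label{s32}

Let $V_n^*$ be the process $V_n$ with the centering
\[
b_n^*=\bigl(s_{r_n}+a_n\E\tau(Y_n)\bigr)/r_n .
\]

\begin{prop}\label{compact}
Assume Conditions \ref{c1} and \ref{c3} and \eqref{B}. Every subsequence has a further subsequence along which $k_n\Pr(Y_n\in\cdot)$ converges vaguely to a L\'evy measure $\nu$. Along any such subsequence, $V_n^*\dto L_\nu$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{small} and \eqref{B}. For the second, we drop the index $n$ from $r_n$, $l_n$ and $k_n$. Split each block into its first $r-l$ and its last $l$ points. This gives
\[
Y_n^{(i)}=A_i+G_i+e_n,\qquad e_n=(s_{r-l}+s_l-s_r)/a_n,
\]
where $A_i$ and $G_i$ are copies of $Y_{n,r-l}$ and $Y_{n,l}$. By Lemma \ref{gap}, $e_n\to0$ and $k\Pr(G_1\in\cdot)\vto0$. Hence $k\Pr(A_1\in\cdot)\vto\nu$. Both families of intervals are separated for large $n$. By Lemma \ref{small}, Lemma \ref{array} therefore applies to $(A_i)$ with limit $L_\nu$, and to $(G_i)$ with limit $0$.

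To compare the centerings, let $R=\tau(Y_n^{(1)})-\tau(A_1)-\tau(G_1)-e_n$, and suppose that $|e_n|\le\varepsilon<1/3$. Always $|R|\le4$. If $|G_1|\le\varepsilon$, then $|R|\le4\varepsilon$, and if also $|A_1|\le1/3$, then $R=0$. Thus
\[
k\E|R|\le4\varepsilon k\Pr(|A_1|>1/3)+4k\Pr(|G_1|>\varepsilon),
\]
and so $k\E|R|\to0$. We conclude that, in the $J_1$ topology,
\[
\tilde V_n(t):=\sum_{i\le kt}\bigl(Y_n^{(i)}-\E\tau(Y_n)\bigr)\dto L_\nu(t).
\]

It remains to show that $d_{M_1}(V_n^*,\tilde V_n)\to0$ in probability. Note that $\tilde V_n(i/k)=V_n^*(ir/n)$ and $0\le i/k-ir/n\le r/n$. We build parametric representations block by block. First let the curve of $\tilde V_n$ run horizontally from time $(i-1)/k$ to time $i/k$, while that of $V_n^*$ waits. Then let the curve of $V_n^*$ run through the $i$th block, with spatial component $u(s)$ going from $u_-$ to $u_+$, say $u_+\ge u_-$. Meanwhile the curve of $\tilde V_n$ climbs its jump at height $u_+\wedge\max_{s'\le s}u(s')$, the maximum being taken within the block. By \eqref{mono}, the two heights differ by at most $2W_n^{(i)}+4|\E\tau(Y_n)|$. The two times differ by at most $2r/n$. The case $u_+<u_-$ is symmetric.

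After time $kr/n$, the process $V_n^*$ moves by at most a copy of $M_n$ plus $|\E\tau(Y_n)|$. Finally, $\max_iW_n^{(i)}\to0$ in probability by Condition \ref{c3}, while $M_n$ and $\E\tau(Y_n)$ are negligible by Lemma \ref{gap}.
\end{proof}

An $\alpha$-stable law or L\'evy process has \emph{tail constants} $(c_+,c_-)$ if its L\'evy measure $\nu$ satisfies $\nu(x,\infty)=c_+x^{-\alpha}$ and $\nu(-\infty,-x)=c_-x^{-\alpha}$ for $x>0$. Any drift is allowed, and so is the degenerate case $c_+=c_-=0$.

\begin{theo}\label{crit}
Let $(X_i)$ be any strictly stationary sequence, and let $c_+,c_-\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $(b_n)$, the processes $V_n$ converge in distribution in the $M_1$ topology to an $\alpha$-stable L\'evy process with tail constants $(c_+,c_-)$.
\item[(ii)] Conditions \ref{c1}, \ref{c2} and \ref{c3} hold for some $(r_n)$ and $(l_n)$.
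\end{itemize}
Under {\rm(ii)} one can take $b_n=b_n^*$, and the limit is then $L_\nu$, where $\nu$ has these tail constants. If $(X_i)$ is strongly mixing, {\rm(i)} implies Conditions \ref{c2} and \ref{c3} for every nondecreasing $r_n=o(n)$ with $\ell_n=o(r_n)$.
\end{theo}

\begin{proof}
That (ii) implies $V_n^*\dto L_\nu$ is contained in Proposition \ref{compact}. Assume (i), and call the limit $V$.

For fixed $K$ we have $\Delta_n(K,0)\to0$. To see this, take any sequence of admissible intervals, and pass to a subsequence along which their endpoints, divided by $n$, converge. By (P1), the corresponding increments of $V_n$ converge jointly to increments of $V$, and the two groups are independent in the limit. Centering only translates $f$ and $g$. Weak convergence is uniform over uniformly bounded, uniformly Lipschitz functions, so the covariances tend to $0$.

Let $\sigma$ be the median of $V(1)$, which is unique. Then $(s_r-rb_r)/a_r\to\sigma$ as $r\to\infty$. By (P3) and the continuity of $w$,
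\[
a_r^{-1}\Bigl(S_r-s_r,\ w\bigl((S_j-js_r/r)_{0\le j\le r}\bigr)\Bigr)\dto(Y,W):=\bigl(V^\circ(1),w(V^\circ)\bigr),
\]
where $V^\circ(t)=V(t)-\sigma t$. Let $\varepsilon_r\to0$ be the Prohorov distance between the laws of the two sides. As $x\to\infty$, we have the standard estimates $x^\alpha\Pr(\pm Y>x)\to c_\pm$ and $\Pr(\sup V^\circ-\inf V^\circ>x)=O(x^{-\alpha})$. If $W>x$, then $V^\circ$ oscillates by more than $x$ on each of two successive intervals. The strong Markov property therefore gives $\Pr(W>x)=O(x^{-2\alpha})$.

By the above and regular variation, for each fixed $K$,
\[
\delta_n(K):=\Delta_n(K,0)+\max_{n/K\le r\le n}\Bigl(\varepsilon_r+\Bigl|\frac nr\Bigl(\frac{a_r}{a_n}\Bigr)^\alpha-1\Bigr|\Bigr)\to0 .
\]
Choose positive integers $K_n\to\infty$ with $K_n\delta_n(K_n)\to0$. Put $r_n=\max_{m\le n}\lceil m/K_m\rceil$ and $l_n=0$. Then $(r_n)$ is nondecreasing, $r_n=o(n)$ and $k_n\le K_n$, so Condition \ref{c1} holds. Moreover $k_n\varepsilon_{r_n}\to0$ and $k_n\sim(a_n/a_{r_n})^\alpha$. The tail estimates for $Y$ and $W$, used at level $xa_n/a_{r_n}$, now give Conditions \ref{c2} and \ref{c3}.

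Finally let $(X_i)$ be strongly mixing, and let $(r_n)$ be as in the last assertion. By (P1), $V_n(r_n/n)\to0$ in probability, so $s_{r_n}-r_nb_n=o(a_n)$. Hence $\max_i|Y_n^{(i)}|\le2\|V_n\|_\infty+o(1)$ is tight, and \eqref{maxB} gives \eqref{B}. By (P2), $\max_iW_n^{(i)}\to0$ in probability. Using the even blocks,
\[
\Pr\Bigl(\max_{i\le k_n}W_n^{(i)}\le\varepsilon\Bigr)\le\exp\bigl\{-\lfloor k_n/2\rfloor\Pr(W_n>\varepsilon)\bigr\}+k_n\chi(\ell_n),
\]
which gives Condition \ref{c3}. So Proposition \ref{compact} applies. Since $V_n(1)$ and $V_n^*(1)$ differ by constants, every vague limit point of $k_n\Pr(Y_n\in\cdot)$ is the L\'evy measure of $V$. This is Condition \ref{c2}.
\end{proof}

\subsection{Nonnegative sequences}\label{s33}

We first record what tightness at time $1$ says about the centering. No assumption on signs or mixing is needed here.

\begin{lem}\label{center}
Suppose that $(V_n(1))$ is tight. Then
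\begin{equation}\label{bj}
j|b_j-b_n|\le Ca_n,\qquad 1\le j\le n,
\end{equation}
and $\pi(x):=\sup_{n,t}\Pr(|V_n(t)|>x)\to0$ as $x\to\infty$.
\end{lem}

\begin{proof}
Choose $K$ with $\Pr(|V_j(1)|>K)<1/3$ for all $j$. Fix $n$, and put $e_j=j(b_j-b_n)$ and $e_0=0$. If $i+j\le n$, then with positive probability $S_i$, $S_{i+j}-S_i$ and $S_{i+j}$ are within $Ka_n$ of $ib_i$, $jb_j$ and $(i+j)b_{i+j}$, respectively. Hence $|e_{i+j}-e_i-e_j|\le3Ka_n$.

Let $e^*=\max_{j\le n}|e_j|$. For $j\le n/2$ we get $2|e_j|\le e^*+3Ka_n$. For $j>n/2$ we get $|e_j|\le|e_{n-j}|+3Ka_n$, because $e_n=0$. So $e^*\le9Ka_n$, which is \eqref{bj}. The second claim follows from $V_n(j/n)=(a_jV_j(1)+e_j)/a_n$.
\end{proof}

In particular, with $n_i=\lfloor n/2^i\rfloor$ and $0\le i\le\log_2n$,
\begin{equation}\label{tele}
|b_n-b_{n_i}|\le C\sum_{h<i}a_{n_h}/n_h .
\end{equation}

If $X_i\ge0$, the path of $V_n$ falls by at most $|b_n|/a_n$ per step. Once it is high, it is still high after a gap long enough for the future to be nearly independent of the past. This gives a delayed form of Ottaviani's inequality. We smooth the first passage time by means of increments of the running maximum, a device used in Rio \cite[Chapter 3]{Ri}.

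\begin{lem}\label{otta}
Suppose that $X_i\ge0$ and that $(V_n(1))$ is tight. Let $0\le l\le r\le n$, $r\ge1$, $k=\lfloor n/r\rfloor$ and $\gamma=r|b_n|/a_n$. If $x>0$ and $\pi(x)\le1/2$, then
\[
\Pr\bigl(\|V_n\|_\infty>3x+2\gamma+2\bigr)\le7\pi(x)+8k\Delta_n(k,l).
\]
\end{lem}

\begin{proof}
Put $T_j=V_n(j/n)$. This sequence falls by at most $\gamma$ in $r$ steps. Let $y=2x+\gamma+1$, $\psi(v)=(v-y)_+\wedge1$, $T_i^*=\max_{0\le h\le i}T_{hr}$ and $t_i=(ir+l)\wedge n$. For $1\le i\le k$, define
\[
f_i=\psi(T_i^*)-\psi(T_{i-1}^*),\qquad g_i=(T_n-T_{t_i}+x+1)_+\wedge1 .
\]
Then $f_i\ge0$, $\sum_if_i=\psi(T_k^*)\le1$, $\E g_i\ge1/2$ and $|\Cov(f_i,g_i)|\le2\Delta_n(k,l)$. If $f_ig_i>0$, then $T_{ir}>y$, and so $T_n>y-\gamma-x-1=x$. Therefore
\[
\pi(x)\ge\sum_{i\le k}\E f_ig_i\ge\tfrac12\Pr(T_k^*\ge y+1)-2k\Delta_n(k,l).
\]
If $\max_jT_j>y+1+\gamma$, then $T_k^*\ge y+1$ or $T_n>x$. Hence
\[
\Pr\Bigl(\max_{j\le n}T_j>2x+2\gamma+2\Bigr)\le3\pi(x)+4k\Delta_n(k,l).
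\]
Applied to the time-reversed sequence, this gives the same bound for $\max_j(T_n-T_j)$. The lemma follows since $-T_j\le(T_n-T_j)+|T_n|$.
\end{proof}

\begin{prop}\label{pos}
Suppose that $X_i\ge0$, that Condition \ref{c1} holds, that $r_nb_n=o(a_n)$ and that $(V_n(1))$ is tight. Then $s_{r_n}=o(a_n)$. Every subsequence has a further subsequence along which $k_n\Pr(Y_n\in\cdot)\vto\nu$ and $V_n\dto(L_\nu(t)+\beta t)_{t\in[0,1]}$, for some $\beta\in\RR$ and some L\'evy measure $\nu$ on $(0,\infty)$.
\end{prop}

\begin{proof}
The number of the $k_n$ blocks whose sum is at least $s_{r_n}$ has mean at least $k_n/2$. It is therefore at least $k_n/4$ with probability at least $1/3$, and then $S_n\ge k_ns_{r_n}/4$. By tightness, $k_ns_{r_n}/4\le nb_n+Ca_n$, and so $0\le s_{r_n}=o(a_n)$.

As $(S_j)$ is nondecreasing, $W_n\le s_{r_n}/a_n$ and $Y_n\ge-s_{r_n}/a_n$. Thus Condition \ref{c3} holds, and vague limit points have no mass on the negative half-line. Lemma \ref{otta} with $(r,l)=(r_n,l_n)$ shows that $\|V_n\|_\infty$ is tight. Hence so is $\max_i|Y_n^{(i)}|\le2\|V_n\|_\infty+o(1)$, and \eqref{maxB} gives \eqref{B}.

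Now apply Proposition \ref{compact}. Both $V_n(1)$ and $V_n^*(1)$ are tight, so $n(b_n^*-b_n)/a_n$ is bounded. Along a further subsequence it converges to some $\beta$, and (P3) completes the proof.
\end{proof}

For nonnegative sequences, the stable limit theorem, its functional version and a single tail condition are thus equivalent, as they are in the i.i.d.\ case.

\begin{cor}\label{equiv}
Suppose that $X_i\ge0$ and that Condition \ref{c1} holds. If \eqref{clt} holds with tail constants $(c_+,c_-)$ and $r_nb_n=o(a_n)$, then $c_-=0$, $V_n\dto V$, and
\begin{equation}\label{tail}
k_n\Pr(S_{r_n}>xa_n)\to c_+x^{-\alpha},\qquad x>0 .
\end{equation}
Conversely, \eqref{tail} implies that $r_nb_n^*=o(a_n)$ and that $V_n^*$ converges to an $\alpha$-stable L\'evy process with tail constants $(c_+,0)$.
\end{cor}

\begin{proof}
The law of a L\'evy process is determined by its value at time $1$, so the first part follows from Proposition \ref{pos}. Conversely, \eqref{tail} gives $S_{r_n}/a_n\to0$ in probability. Hence $W_n\le s_{r_n}/a_n\to0$ and $\E\tau(Y_n)\to0$. Conditions \ref{c2} and \ref{c3} follow, and Theorem \ref{crit} applies.
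\end{proof}

\subsection{Main theorem}\label{s34}

For $p\ge1$, the $p$-variation of $x\in D[0,1]$ is
\[
\|x\|_{\pvar}=\sup_{0\le t_0<\dots<t_m\le1}\Bigl(\sum_{i=1}^m|x(t_i)-x(t_{i-1})|^p\Bigr)^{1/p}.
\]

\begin{theo}\label{main}
Let $(X_i,\bar X_i)_{i\in\ZZ}$ be strictly stationary and strongly mixing, with mixing length $\ell_n$ and with $|X_i|\le\bar X_i$. Suppose that
\[
\frac{X_1+\dots+X_n-nb_n}{a_n}\dto Z,\qquad\frac{\bar X_1+\dots+\bar X_n-n\bar b_n}{a_n}\dto\bar Z,
\]
where $Z$ and $\bar Z$ are $\alpha$-stable with tail constants $(c_+,c_-)$ and $(\bar c_+,\bar c_-)$.
\begin{itemize}
\item[(a)] If $\ell_n\bar b_n=o(a_n)$ and $\bar c_+=c_++c_-$, then $V_n\dto V$ in $D[0,1]$ with the $M_1$ topology, where $V$ is the L\'evy process with $V(1)\stackrel{d}{=}Z$.
\item[(b)] If $\ell_n\bar b_n=O(a_n)$, then $\|V_n\|_{\pvar}$ is tight for every $p>\max(\alpha,1)$.
\end{itemize}
In particular, for a nonnegative strongly mixing sequence, \eqref{clt} and \eqref{rate} alone imply both conclusions.
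\end{theo}

For part (b) we count the oscillations of each size, as Manstavi\v cius \cite{Ma} did for Markov processes. In our setting only the downward oscillations need a probabilistic estimate, and these take longer than a mixing length.

\begin{lem}\label{pv}
Let $(X_i)$ be nonnegative and strongly mixing. If $(V_n(1))$ is tight and $\ell_nb_n=O(a_n)$, then $\|V_n\|_{\pvar}$ is tight for every $p>\max(\alpha,1)$.
\end{lem}

\begin{proof}
If $\alpha<1$, then $nb_n=O(a_n)$ by \eqref{tele} and Potter's bounds. The total variation of $V_n$ is at most $V_n(1)+2n|b_n|/a_n$, and so it is tight. Let $\alpha\ge1$ from now on.

Apply Lemma \ref{otta} with $l=\ell_n$ and $r=d\ell_n$, for a fixed integer $d$. Then $\gamma\le Cd$ and $k\Delta_n(k,l)\le4/d$. Since $d$ is arbitrary, $\|V_n\|_\infty$ is tight. We can therefore choose $K>0$ such that, for all $m\ge1$,
\[
\Pr(\|V_m\|_\infty>K/4)\le1/2,\qquad 4\ell_m|b_m|\le Ka_m .
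\]
Fix $m\le n$, and put $x=Ka_m$, $\ell=\ell_m$ and $T_j=S_j-jb_m$. The sequence $T$ falls by at most $x/2$ in $2\ell$ steps.

\emph{Step 1: falls.} Let $N$ be the largest number of disjoint subintervals of $(0,n]$ over each of which $T$ falls by more than $x$. Put $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $j>\sigma_i$ with $T_j<\max_{\sigma_i\le h\le j}T_h-x$. This greedy choice is optimal, so $N=\#\{i\ge1:\sigma_i\le n\}$. Also $\sigma_{i+1}-\sigma_i>2\ell$.

For $1\le h\le\lceil n/\ell\rceil$, let $A_h$ be the event that $((h-1)\ell,h\ell]$ contains some $\sigma_i\le n$. Then $N=\sum_h1_{A_h}$, and $A_h$ depends only on $X_1,\dots,X_{h\ell}$. Let $B_h$ be the event that $T$ falls by more than $x/2$ between two times in $[(h+1)\ell,(h+1)\ell+m]$. By the choice of $K$, $\Pr(B_h)\le1/2$, and so
\[
\Pr(A_h\cap B_h)\le\tfrac12\Pr(A_h)+\chi(\ell)\le\tfrac12\Pr(A_h)+\ell/m .
\]
Suppose that $\sigma_i\in((h-1)\ell,h\ell]$ and $\sigma_{i+1}-\sigma_i\le m$. At most $x/2$ of the fall that ends at $\sigma_{i+1}$ takes place before time $(h+1)\ell$, so $B_h$ occurs. At most $n/m+1$ indices $1\le i\le N$ have $\sigma_{i+1}-\sigma_i>m$. Thus $\E N\le n/m+1+\frac12\E N+2n/m$, which gives
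\begin{equation}\label{EN}
\E N\le8n/m .
\end{equation}

\emph{Step 2: rises.} Suppose that an interval contains at most $d$ disjoint falls of more than $x$. Then the increment of $T$ over it is at least $-2x(d+1)$. To see this, cut the interval whenever the increment since the last cut drops below $-x$. There are at most $d+1$ pieces, each with increment at least $-2x$.

Now let $T$ rise by more than $4x$ over each of $N'$ disjoint subintervals of $(0,n]$. Their complement consists of at most $N'+1$ intervals. Hence $T_n\ge4xN'-2x(N+N'+1)$, that is,
\[
N'\le N+1+T_n/(2x).
\]
Let $Q$ be the largest number of disjoint intervals $I\subset(0,n]$ with $|S_I-|I|b_n|>5x$. For each of them, either $|S_I-|I|b_m|>4x$ or $|I|\,|b_n-b_m|>x$. Since $T_n=a_nV_n(1)+n(b_n-b_m)$, we obtain
\begin{equation}\label{Q}
Q\le2N+1+\bigl(a_n|V_n(1)|+2n|b_n-b_m|\bigr)/x .
\end{equation}

\emph{Step 3: summation over scales.} Take $m=n_i=\lfloor n/2^i\rfloor$ for $0\le i\le\log_2n$. Write $N_i$ and $Q_i$ for the corresponding counts, and put $\theta_i=a_{n_i}/a_n$. Fix $\varepsilon>0$ with $p(1/\alpha-\varepsilon)>1+\varepsilon$. As $\alpha\ge1$, Potter's bounds give
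\[
\theta_i\le C2^{-i(1/\alpha-\varepsilon)},\qquad\theta_h/\theta_i\le C2^{(i-h)(1+\varepsilon)}\quad(h\le i).
\]
By \eqref{tele}, $n|b_n-b_{n_i}|/a_{n_i}\le C\sum_{h<i}2^h\theta_h/\theta_i\le C2^{i(1+\varepsilon)}$. So \eqref{EN} and \eqref{Q} become
\[
\E N_i\le16\cdot2^i,\qquad Q_i\le2N_i+C2^{i(1+\varepsilon)}\bigl(1+|V_n(1)|\bigr).
\]
Any partition has at most $n$ nonzero increments of $V_n$. Sorting them by size,
\[
\|V_n\|_{\pvar}^p\le Q_0(2\|V_n\|_\infty)^p+\sum_{1\le i\le\log_2n}(5K\theta_{i-1})^pQ_i+n(5Ka_1/a_n)^p .
\]
The first term is tight, and the last tends to $0$ because $p>\alpha$. By the choice of $\varepsilon$, the middle term is at most $C(1+|V_n(1)|)$ plus a nonnegative variable with bounded expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X_i^\pm=(\bar X_i\pm X_i)/2\ge0$ and $b_n^\pm=(\bar b_n\pm b_n)/2$, and let $V_n^\pm$ be the corresponding processes. Then $V_n=V_n^+-V_n^-$, and both sequences $V_n^\pm(1)$ are tight. Nonnegativity and tightness give $nb_n^\pm\ge-Ca_n$. As $b_n^++b_n^-=\bar b_n$, it follows that
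\[
\ell_n|b_n^\pm|/a_n\le\ell_n|\bar b_n|/a_n+C\ell_n/n .
\]
The mixing lengths of $(X_i^\pm)$ are at most $\ell_n$. Part (b) now follows from Lemma \ref{pv} and the triangle inequality.

In case (a), $\varepsilon_n=\ell_n/n+\ell_n(|b_n^+|+|b_n^-|)/a_n\to0$. Put
\[
r_n=\ell_n\Bigl\lceil\inf_{j\ge n}\varepsilon_j^{-1/2}\Bigr\rceil .
\]
This sequence is nondecreasing, and $\ell_n=o(r_n)$, $r_n=o(n)$ and $r_nb_n^\pm=o(a_n)$. Proposition \ref{pos} thus applies to both $(X_i^+)$ and $(X_i^-)$. The space $D[0,1]$ is Polish in the $M_1$ topology \cite[Section 12.8]{Wh}. Hence every subsequence has a further subsequence along which $(V_n^+,V_n^-)\dto(V^+,V^-)$ in the product topology, each of $V^\pm$ being a L\'evy process without negative jumps.

The pair $(V^+,V^-)$ is almost surely continuous at each fixed time. By (P1) and stationarity, it has stationary increments. By (P1) and strong mixing, its increments over intervals at positive distance from each other are independent. This extends to adjacent intervals by continuity in probability. So the pair is a bivariate L\'evy process, with a L\'evy measure $\Lambda$ on $[0,\infty)^2$.

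At time $1$, the difference $V^+-V^-$ has the law of $Z$, and the sum has the law of $\bar Z$. Thus $V^+-V^-\stackrel{d}{=}V$, and for all $x>0$,
\begin{equation}\label{Lam}
\Lambda(|y_1-y_2|>x)=(c_++c_-)x^{-\alpha},\qquad\Lambda(y_1+y_2>x)=\bar c_+x^{-\alpha}.
\end{equation}
If $\bar c_+=c_++c_-$, the sets $\{|y_1-y_2|\le x<y_1+y_2\}$ are $\Lambda$-null. Their union over rational $x>0$ is $(0,\infty)^2$. So $V^+$ and $V^-$ almost surely have no common jump, and (P3) gives $V_n\dto V$ along the subsequence. This proves (a).

If $X_i\ge0$, take $\bar X_i=X_i$ and $\bar b_n=b_n$. Corollary \ref{equiv}, with the sequence $(r_n)$ above, gives $c_-=0$. The identity $\bar c_+=c_++c_-$ is then automatic.
\end{proof}

\subsection{Discussion of the conditions}\label{s35}

\subsubsection{On the mixing rate}
The size of the centering is controlled by \eqref{tele}, applied to $(\bar X_i)$, and by Potter's bounds.
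\begin{itemize}
\item If $\alpha<1$, then $n\bar b_n=O(a_n)$. The rate condition holds for every strongly mixing sequence.
\item If $\alpha=1$ and $a_n=n$, then $\bar b_n=O(\log n)$. It holds when $\chi(k)=o(1/\log k)$.
\item If $\alpha>1$, then $\bar b_n=O(1)$. It holds when $\ell_n=o(a_n)$, which for $a_n=n^{1/\alpha}$ means $\chi(k)=o(k^{1-\alpha})$.
\end{itemize}
The hypothesis of Theorem \ref{main}(b) follows from the same bounds with $O$ in place of $o$. Strong mixing is more restrictive than the condition $\mathcal A'(a_n)$ of \cite{BKS}. It is not required in Corollary \ref{equiv}, nor for the equivalence in Theorem \ref{crit}.

\subsubsection{On regular variation, clusters and small values}
Theorem \ref{main} assumes nothing about the law of $X_0$ or about a tail process. Example \ref{finvar} has finite variance. For nonnegative sequences at the above mixing rates, every available proof of \eqref{clt}, such as those in \cite{DH,BJMW,MMW}, yields a functional limit theorem and identifies its limit. For instance, Davis and Hsing assume \eqref{vsv} only with $k=n$, without the maximum. For such sequences this weaker form is therefore enough in the theorem of \cite{BKS}.

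\subsubsection{On the sign condition}
By \eqref{Lam}, the rate condition always gives $\bar c_+\ge c_++c_-$. Equality says that large positive and negative contributions do not occur together. As an illustration, let $X_i=\sum_{j=0}^md_j\xi_{i-j}$ with i.i.d.\ regularly varying $\xi_i$, and let $\bar X_i=\sum_j|d_j\xi_{i-j}|$. The two sides are then the same multiple of $(\sum_j|d_j|)^\alpha$ and $|\sum_jd_j|^\alpha$. They agree exactly when the coefficients have one sign, which is the condition of \cite{AT,BKS}. We do not claim that the identity is necessary in general. The necessary and sufficient form of the sign condition is Condition \ref{c3}.

\section{Examples}\label{s4}

The first example shows that neither threshold in Theorem \ref{main} can be relaxed. The other two apply the theorem to a regularly varying model and to a model with finite variance.

\subsection{Optimality of the mixing rate}

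Let $1\le\alpha<2$, and let $(\xi_i)$ be i.i.d.\ and nonnegative, with a tail that is regularly varying with index $-\alpha$. Let $n\Pr(\xi_0>a_n)\to1$ and $b_n=\E\xi_01_{\{\xi_0\le a_n\}}$. The partial sum process of $(\xi_i)$ converges to an $\alpha$-stable L\'evy process $V$ without negative jumps \cite{Sk}.

\begin{theo}\label{sharp}
Let $\rho(k)$ be any nonincreasing sequence tending to $0$, and put $\lambda_n=\min\{l\ge1:n\rho(l)\le l\}$. Suppose that
\[
\kappa:=\limsup_{n\to\infty}\lambda_nb_n/a_n>0 .
\]
Then there is a nonnegative stationary sequence $(X_i)$, with $\chi(k)\le\rho(k)$ for all $k\ge1$, such that:
\begin{itemize}
\item[(i)] the finite-dimensional distributions of $V_n$ converge to those of $V$;
\item[(ii)] $V_n$ does not converge in distribution in the $M_1$ topology, and if $\kappa=\infty$, then $\|V_n\|_\infty$ is not tight;
\item[(iii)] $\Pr(X_0>x)\sim\Pr(\xi_0>x)$ and $\sup_{i\ne0}\Pr(X_0>x,X_i>x)=O(\Pr(\xi_0>x)^2)$ as $x\to\infty$.
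\end{itemize}
\end{theo}

By (iii), the sequence is jointly regularly varying with the tail process of an i.i.d.\ sequence. It also satisfies the finite mean cluster size condition of \cite{BKS} for every $r_n=o(n)$. Being strongly mixing, it meets all the hypotheses of \cite[Theorem 3.4]{BKS} except \eqref{vsv}.

\begin{proof}
We delay the $\xi_i$ on rare random intervals. Choose $n_j\to\infty$ with $\lambda_{n_j}b_{n_j}/a_{n_j}\to\kappa$, and put $d_j=\lfloor\lambda_{n_j}/3\rfloor$. Since $b_n=o(a_n)$ and $\lambda_n=o(n)$, we have $d_j\to\infty$ and $d_j/n_j\to0$. Passing to a subsequence, assume that $1\le d_1<d_2<\cdots$ and $d_{j+1}/n_{j+1}\le d_j/(2n_j)$. As $2d_j<\lambda_{n_j}$, we have $2d_j/n_j<\rho(2d_j)$. Therefore
\begin{equation}\label{sumrho}
\sum_{j:\,2d_j>k}d_j/n_j\le\rho(k),\qquad k\ge1 .
\end{equation}
Mark each interval $[i,i+d_j)$, $i\in\ZZ$, $j\ge1$, with probability $1/(2n_j)$, independently of the others and of $(\xi_i)$. Let $D_s$ be the largest length of a marked interval containing $s$, with $D_s=0$ if there is none. It is finite because $\sum_jd_j/n_j<\infty$. Define
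\[
X_t=\sum_{s\le t}\xi_s1_{\{s+D_s=t\}},\qquad g_t=\sum_{s\le t}\xi_s1_{\{s+D_s>t\}} .
\]

Say that a marked interval $[i,i+d_j)$ \emph{reaches} $k$ if $i\le0$ and $i+2d_j>k$. By \eqref{sumrho}, the expected number of such intervals is at most $\rho(k)$. Every $s$ that contributes to $g_0$ lies in an interval reaching $1$. So $(g_t)$ is a finite stationary sequence. Since $X_t=\xi_t+g_{t-1}-g_t$, assertion (i) follows.

To bound the mixing coefficients, define $D_s^*$ and $X_t^*$ in the same way after erasing all marks with $i\le0$. Then $(X_t^*)_{t\ge1}$ is independent of $(X_t)_{t\le0}$. If $D_s^*\ne D_s$, then $s$ lies in a marked interval $[i,i+d_j)$ with $i\le0$ and $D_s=d_j$, and $s+D_s^*<s+D_s<i+2d_j$. Hence $X_t=X_t^*$ for all $t\ge k$, unless some marked interval reaches $k$. Take $A\in\sigma(X_t,t\le0)$ and $B\in\sigma(X_t,t\ge k)$, and let $B^*$ be the event corresponding to $B$ for $(X_t^*)$. Then
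\[
|\Cov(1_A,1_B)|=|\Cov(1_A,1_B-1_{B^*})|\le\Pr(B\triangle B^*)\le\rho(k).
\]

Next let $n=n_j$. With probability tending to $1-e^{-1/4}$, some interval $I=[i,i+d_j)$ with $1\le i\le n/2$ is marked. Every $\xi_s$ with $s\in I$ is then delayed beyond $I$, so $S_I\le g_{i-1}$. The variable $g_{i-1}$ is independent of the mark on $I$. The probability that some such marked interval has $g_{i-1}>\varepsilon a_n$ is thus at most $\frac14\Pr(g_0>\varepsilon a_n)$, which tends to $0$. So, with probability bounded away from $0$, $V_n$ falls by at least $d_jb_n/a_n-\varepsilon$ in time $d_j/n$. Here $d_jb_n/a_n\to\kappa/3$ and $d_j/n\to0$.

If $\kappa=\infty$, this shows that $\|V_n\|_\infty$ is not tight. In any case, (i) shows that an $M_1$ limit would have to be $V$. The falls of a c\`adl\`ag path without negative jumps over intervals of length $\delta$ vanish uniformly as $\delta\to0$. By comparing parametric representations, any sequence converging to such a path in $M_1$ has vanishing falls over intervals of vanishing length. This proves (ii).

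Finally, given the marks, the $X_t$ are independent, and $X_t$ is a sum of $K_t=\#\{s:s+D_s=t\}$ independent copies of $\xi_0$. By stationarity, $\E K_t=\sum_{d\ge0}\Pr(D_0=d)=1$. Moreover, $K_t-1$ is at most the number of $j$ for which $t-d_j$ lies in a marked interval of length $d_j$. These events are independent and have summable probabilities, so $K_t$ has finite moments of all orders. The ratio $\Pr(X_t>x\mid\text{marks})/\Pr(\xi_0>x)$ tends to $K_t$ as $x\to\infty$. For $x\ge1$ it is at most $CK_t^3$, since Potter's bounds give $K\Pr(\xi_0>x/K)\le CK^3\Pr(\xi_0>x)$ for $K\ge1$. Dominated convergence and conditional independence now give (iii).
\end{proof}

For Pareto variables $\xi_i$, the theorem applies to $\rho(k)=\varepsilon k^{1-\alpha}$ if $\alpha>1$, and to $\rho(k)=\varepsilon/\log(k+1)$ if $\alpha=1$, however small $\varepsilon>0$ is.

\subsection{Two models}

\begin{ex}[Squared GARCH processes]
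Let $X_t=\sigma_t^2Z_t^2$, where
\[
\sigma_{t+1}^2=\alpha_0+(\alpha_1Z_t^2+\beta_1)\sigma_t^2,\qquad\alpha_0,\alpha_1>0,\quad\beta_1\ge0 .
\]
We keep the assumptions of \cite[Example 4.4]{BKS}. The $Z_t$ are i.i.d.\ and symmetric, with unit variance and a positive density. The variable $A=\alpha_1Z_0^2+\beta_1$ satisfies $\E\log A<0$, $\E A^\alpha=1$ and $\E A^\alpha\log A<\infty$, for some $\alpha\in(0,2)$. As recalled there, the stationary sequence $(X_t)$ is geometrically strongly mixing, so $\ell_n=O(\log n)$.

The volatility solves an affine recursion with $\log A$ nonarithmetic. By Buraczewski, Damek and Guivarc'h \cite{BDG}, the sums $\sum_{t\le n}\sigma_t^2$, suitably centered and divided by $n^{1/\alpha}$, converge to an $\alpha$-stable law. This includes $\alpha=1$, and the initial value changes the sums only by a tight term. Since $\alpha_1X_t=\sigma_{t+1}^2-\beta_1\sigma_t^2-\alpha_0$, the limit theorem \eqref{clt} holds for $(X_t)$ with $a_n=n^{1/\alpha}$.

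Theorem \ref{main} now gives $M_1$ convergence for every $\alpha\in(0,2)$, together with tightness in $p$-variation for $p>\max(\alpha,1)$. In \cite{BKS}, convergence for $\alpha\ge1$ was conditional on \eqref{vsv}.
\end{ex}

\begin{ex}[Long clusters and finite variance]\label{finvar}
Let $3/2<\alpha<2$, and let $(L_i)$ be i.i.d.\ nonnegative integers with $\Pr(L_0>x)\sim x^{-2\alpha}$. Put
\[
X_t=\sum_{i\le t}L_i1_{\{t<i+L_i\}} .
\]
Thus the $i$th pulse has height $L_i$ and duration $L_i$. Since $\E L_0^3<\infty$, the variable $X_0$ has finite variance. No theorem that assumes regular variation with index less than $2$ applies to this sequence.

Erasing the pulses that start at times $i\le0$ shows, as in the proof of Theorem \ref{sharp}, that $\chi(k)\le\sum_{j\ge k}\Pr(L_0>j)=O(k^{1-2\alpha})$. Also $S_n=\sum_{i=1}^nL_i^2+g_0-g_n$, where $g_t=\sum_{i\le t}L_i(i+L_i-1-t)_+$ is finite and stationary. Since $\Pr(L_0^2>x)\sim x^{-\alpha}$, \eqref{clt} holds with $a_n=n^{1/\alpha}$ and $b_n=\E L_0^2$. By Theorem \ref{main}, $V_n$ converges in the $M_1$ topology to the centered $\alpha$-stable L\'evy process with tail constants $(1,0)$, and its $p$-variation is tight for every $p>\alpha$.
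\end{ex}

\end{document}
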